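\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}
\title{On the threshold in the uniform witness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A family $\FF \subset \binom{[n]}{d+1}$ is an $s$-witness family if each member $A$ has an $s$-element subset that is not the intersection of $A$ with any member. Chao, Xu, Yip and Zhang conjectured that $|\FF| \le \binom{n-1}{d}$ whenever $n \ge 2d+2$. For $s \le d/2$ this is known when $n$ is large, and the known counterexamples all have $s \ge d/2+1$. We disprove the conjecture for every $2 \le s \le d/2$, and show that if $s \le d/2$ is proportional to $d$, then the value of $n$ from which it holds is $2^{\Theta(d)}$.
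\end{abstract}

\section{Introduction}

Throughout, $[n] = \{1,\dots,n\}$, and $\binom{X}{k}$ is the collection of all $k$-element subsets of $X$. We abbreviate $A \cup \{x\}$ and $A \setminus \{x\}$ to $A+x$ and $A-x$. The \emph{full star} at $x$ consists of all members of $\binom{[n]}{d+1}$ that contain $x$, and it has $\binom{n-1}{d}$ members. By the Erd\H{o}s-Ko-Rado (EKR) theorem, no intersecting family is larger.

\begin{theorem}[\cite{ekr}]\label{ekr}
If $n \ge 2d+2$ and no two members of $\FF \subset \binom{[n]}{d+1}$ are disjoint, then $|\FF| \le \binom{n-1}{d}$.
\end{theorem}

\noindent The hypothesis of Theorem \ref{ekr} says that every member of $\FF$ misses the empty set as a trace. If we ask only that every member misses some trace, we get exactly the families of VC-dimension at most $d$. Frankl and Pach \cite{fp} showed that these have at most $\binom{n}{d}$ members. They and Erd\H{o}s conjectured that stars are again optimal for large $n$, but this was refuted by Ahlswede and Khachatrian \cite{ak}; see \cite{tx,zg} for larger constructions. To recover the EKR bound, Chao, Xu, Yip and Zhang \cite{cxyz} proposed that the missing traces should all have the same size.

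\begin{definition}
Let $0 \le s \le d$ and $\FF \subset \binom{[n]}{d+1}$. A \emph{witness} for $A \in \FF$ is a set $B \subset A$ such that $G \cap A \neq B$ for all $G \in \FF$. We call $\FF$ an \emph{$s$-witness family} if every member has a witness of size $s$, and we write $W_{d,s}(n)$ for the largest size of such a family.
\end{definition}

\noindent A full star is an $s$-witness family for every $s$, since any subset of a member that omits the center is a witness. The \emph{uniform witness conjecture} of \cite{cxyz} states that
\begin{equation}\label{conj}
W_{d,s}(n) = \binom{n-1}{d}
\end{equation}
for all $0 \le s \le d$ and $n \ge 2d+2$. The case $s=0$ is Theorem \ref{ekr}. The case $s=d$ was proved in \cite{cxyz}, as was the case $s=1$ for large $n$. Chao, Xu and Zakharov \cite{cxz} then proved (\ref{conj}) for all $s \le d/2$ and sufficiently large $n$. In the other direction, Xu \cite{xu} showed that (\ref{conj}) fails for every $n \ge 2d+2$ when $d \ge 4$ and $d/2+1 \le s \le d-1$.
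\\\\
These results leave open whether the conjecture holds as stated for $s \le d/2$ and, if it does not, how large $n$ has to be. For $s \le d/2$, let $n_0(d,s)$ be the least integer $N \ge 2d+2$ such that (\ref{conj}) holds for all $n \ge N$. The conjecture predicts that $n_0(d,s) = 2d+2$. Our main result is that the threshold can be exponential in $d$, and is never larger than that.

\begin{theorem}\label{threshold}
Fix $0 < \delta < 1/2$. If $d$ is sufficiently large and $\delta d \le s \le d/2$, then
$$e^{\delta^3 d/400} < n_0(d,s) \le 32\, d^3\, 8^d.$$
\end{theorem}

\noindent We obtain Theorem \ref{threshold} from the following statement, which covers a wider range of $s$.

\begin{theorem}\label{mainthm}
The following hold.
\begin{enumerate}
\item[(i)] Let $d$ be larger than a suitable absolute constant, and let $d^{4/5} \le s \le d-1$. Then $W_{d,s}(n) > \binom{n-1}{d}$ whenever
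$$2d+2 \le n \le \exp\Big(\frac{s^3}{400d^2}\Big).$$
\item[(ii)] Let $1 \le s \le d/2$ and $n \ge 32d^3\binom{d}{s}^3$. Then $W_{d,s}(n) = \binom{n-1}{d}$, and only full stars attain this size.
\end{enumerate}
\end{theorem}

\noindent For $n$ sufficiently large, the bound in (ii) is the theorem of Chao, Xu and Zakharov. Our purpose in (ii) is the single-exponential range of $n$, which by (i) cannot be replaced by a subexponential one. Part (i) says nothing about small $s$, but we can treat every $s$ on the smallest ground set that the conjecture allows.

\begin{theorem}\label{smallest}
Let $d \ge 4$, $0 \le s \le d$ and $n = 2d+2$. Then (\ref{conj}) holds if and only if $s \in \{0,1,d\}$.
\end{theorem}

\noindent In particular, the conjecture is false for every pair $(d,s)$ with $d \ge 4$ and $2 \le s \le d-1$. The families behind Theorems \ref{mainthm} and \ref{smallest} exceed a star only by a small proportion. Our last result shows that when $n$ is close to $2d$, an $s$-witness family can contain almost every set, and so be almost twice as large as a star.

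\begin{theorem}\label{dense}
For all $0 < \varepsilon,\delta < 1/2$ there is $c > 0$ with the following property. If $d$ is sufficiently large, $\delta d \le s \le (1-\delta)d$ and $2d+2 \le n \le (2+c)d$, then
$$W_{d,s}(n) \ge (1-\varepsilon)\binom{n}{d+1}.$$
\end{theorem}

\noindent Two cases of the conjecture are not decided here. One is $s=1$, where our results give (\ref{conj}) for $n = 2d+2$ and for $n \ge 32d^6$, but not in between. The other is the single pair $(d,s) = (3,2)$.

\section{Proof of Theorem \ref{mainthm}}

\noindent We start with the lower bound. As in the constructions of \cite{ak,xu}, we move part of a star to a second center and then restore some of the sets that were removed. The new ingredient is a partition of the remaining points, used as in Tur\'an's covering construction. It supplies witnesses by the pigeonhole principle, at the price of an exponentially small proportion of the moved sets.

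\begin{proposition}\label{construction}
Let $t,a,q$ be positive integers with $t+a+1 \le s \le d-1$ and $qa \le d-2$. Partition $[n]$ into three points $x,y,z$, a set $T$ of size $t$, and a set $V = V_1 \cup \dots \cup V_q$ with $q$ disjoint parts. Let $b_1,\dots,b_q \in \{0,\dots,a\}$ have sum $d-t-1$, and put
\begin{align*}
\HH &= \Big\{Y \in \tbinom{V+z}{d-t} : |Y \cap V_i| \le a \text{ for all } i\Big\},\\
\GG &= \Big\{Y \in \tbinom{V}{d-t-1} : |Y \cap V_i| = b_i \text{ for all } i\Big\}.
\end{align*}
Then
$$W_{d,s}(n) \ge \binom{n-1}{d} - \binom{|V|+1}{d-t} + |\HH| + |\GG|.$$
\end{proposition}

\begin{proof}
From the full star at $x$, remove the $\binom{|V|+1}{d-t}$ sets that contain $T$ and avoid $y$. Then add the sets $(T+y) \cup Y$ with $Y \in \HH$, and restore the sets $(T+x+z) \cup Y$ with $Y \in \GG$. The resulting family $\FF$ has the stated size, and each of its members contains $x$ or contains $T+y$. We find a witness $B$ of size $s$ for each $A \in \FF$.

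Suppose that $x \in A$ and that $A$ contains a point $v \in T+y$. Take any $s$-set $B \subset A-x-v$, which is possible as $s \le d-1$. Every member of $\FF$ contains $x$ or $v$, so $B$ is a witness.

Suppose that $x \in A$ and that $A$ is disjoint from $T+y$. Then $|A \cap V| \ge d-1 > qa$, so $A$ has at least $a+1$ points in some $V_i$. Take an $s$-set $B \subset A-x$ containing $a+1$ of them. By the definition of $\HH$, every member of $\FF$ that contains $B$ also contains $x$, so $B$ is a witness.

Finally, suppose that $A = (T+y) \cup Y$ with $Y \in \HH$. We take $B = T \cup S$ for a suitable $S \in \binom{Y}{s-t}$. A member $G$ with $G \cap A = B$ would contain $T$ and avoid $y$, and so would be a restored set. If $z \in Y$, choose $S \subset Y-z$. Every restored set contains $z$, so no such $G$ exists. If $z \notin Y$, then $Y \subset V$ and $|Y| > b_1 + \dots + b_q$, so $|Y \cap V_i| \ge b_i+1$ for some $i$. As $b_i+1 \le a+1 \le s-t$, we can choose $S$ with at least $b_i+1$ points in $V_i$. Then no restored set contains $S$.
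\end{proof}

\noindent For the upper bound, we separate the members that have a $d$-subset of their own, that is, one lying in no other member, and pay for them with sets missing from the family. Counts of this kind are standard; see for instance Currier's work on $d$-clusters \cite{cur}. Given $\FF$ and an $s$-set $B$, we say that $x \notin B$ is a \emph{center} of $B$ if every member of $\FF$ containing $B$ also contains $x$. The next proposition shows that a set with no center is a witness for only a few members.

\begin{proposition}\label{nocenter}
Let $1 \le s \le d-1$ and $\FF \subset \binom{[n]}{d+1}$. An $s$-set $B$ with no center is a witness for at most $\frac{d^3}{n}\binom{n-s}{d-s}$ members of $\FF$.
\end{proposition}

\begin{proof}
If $B$ is a witness for $A$, then every member containing $B$ meets $A \setminus B$. We may assume that some member $G_0$ contains $B$. For each $v \in G_0 \setminus B$, choose a member $G_v \supset B$ with $v \notin G_v$, which exists because $v$ is not a center. Any member with witness $B$ then contains a point $v \in G_0 \setminus B$ and a point of $G_v \setminus B$. The number of such members is therefore at most
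$$(d+1-s)^2\binom{n-s-2}{d-s-1} \le d^2\,\frac{d-s}{n-s}\binom{n-s}{d-s} \le \frac{d^3}{n}\binom{n-s}{d-s}. \qedhere$$
\end{proof}

\noindent We can now prove the two parts of the theorem.

\begin{proof}[Proof of Theorem \ref{mainthm}(i)]
We use Proposition \ref{construction} with
$$t = \lfloor s/2 \rfloor, \qquad q = \lceil 4d/s \rceil, \qquad a = \lfloor (d-2)/q \rfloor.$$
For large $d$ we have $t \ge s/3$ and $1 \le a \le s/4 \le s-t-1$, and also $q \le 5d/s \le 5d^{1/5}$. Put $m = |V| = n-t-3 \ge d$, and let the parts $V_i$ have sizes as equal as possible.

Let $Y$ be a uniformly random $\ell$-subset of $V$ or of $V+z$, where $\ell \le d-t$. Then $|Y \cap V_i|$ is hypergeometric, with mean $\mu \le (d-t)/q+1$. Put $\lambda = t/(2q)$. For large $d$ we have $t/2 \ge q+2$, and hence $\mu+\lambda \le (d-2)/q < a+1$. A hypergeometric variable with mean $\mu$ is at least $\mu+\lambda$ with probability at most $\exp(-\lambda^2/(2\mu+2\lambda/3))$; see \cite[Theorems 2.1 and 2.10]{jlr}. So the probability that $|Y \cap V_i| > a$ for some $i$ is at most
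$$q\exp\Big(-\frac{\lambda^2 q}{2d}\Big) = q\exp\Big(-\frac{t^2}{8qd}\Big) \le \theta, \qquad\text{where } \theta := q\exp\Big(-\frac{s^3}{360d^2}\Big).$$
This gives $|\HH| \ge (1-\theta)\binom{m+1}{d-t}$.

For large $d$ we have $\theta \le 1/2$, so at least half of the $(d-t-1)$-subsets of $V$ have at most $a$ points in every part. These sets have at most $(a+1)^q \le d^q$ different profiles $(|Y \cap V_1|,\dots,|Y \cap V_q|)$. Taking $(b_1,\dots,b_q)$ to be the most common one, we get
$$|\GG| \ge \frac{1}{2d^q}\binom{m}{d-t-1} \ge \frac{1}{2nd^q}\binom{m+1}{d-t}.$$
By Proposition \ref{construction}, it is enough to check that $2nd^q\theta < 1$. Our bound on $n$ gives
$$2nd^q\theta \le 2qd^q\exp\Big(-\frac{s^3}{3600d^2}\Big).$$
Since $s^3/d^2 \ge d^{2/5}$ and $q \le 5d^{1/5}$, the right side is less than $1$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(ii)]
Write $b = \binom{d}{s}$, and let $\FF$ be an $s$-witness family with $|\FF| \ge \binom{n-1}{d}$. We must show that $\FF$ is contained in a star. Fix a witness $B_A$ of size $s$ for each $A \in \FF$, and fix a center $c(B)$ for each $s$-set $B$ that has one. Call $A$ \emph{regular} if $B_A$ has a center, and in that case put $D_A = A-c(B_A)$. This is a $d$-set containing $B_A$, so $A$ is the only member of $\FF$ that contains it. In particular, the sets $D_A$ are distinct.

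We first find a point that is the center of many $s$-sets. By Proposition \ref{nocenter}, the number of irregular members is at most
$$\binom{n}{s}\frac{d^3}{n}\binom{n-s}{d-s} = \frac{d^3b}{n}\binom{n}{d}.$$
Since $|\FF| \ge (1-d/n)\binom{n}{d}$, the proportion of $d$-sets that are not of the form $D_A$ is at most
$$\eta := \frac{2d^3b}{n} \le \frac{1}{16b^2}.$$
Let $\gamma_x$ be the proportion of $s$-sets $B$ with $c(B) = x$, and let $\gamma = \sum_x \gamma_x$. Every $D_A$ contains an $s$-set with a center, so $\gamma \ge (1-\eta)/b \ge 1/(2b)$.

Choose a $d$-set $D$ uniformly at random, and then a uniformly random ordered pair $(B,B')$ of disjoint $s$-subsets of $D$; this is possible as $2s \le d$. Let $E$ be the event that $c(B)$ and $c(B')$ are defined and different. Two independent uniform $s$-sets meet with probability at most $s^2/n$, so
$$\Pr(E) \ge \gamma^2 - \sum_x \gamma_x^2 - \frac{s^2}{n}.$$
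On the other hand, if $E$ holds and $D = D_A$, then $c(B)$ and $c(B')$ both lie in $A$, and so one of them lies in $D$. Given $B$, a point outside $B$ lies in $D$ with probability at most $d/n$, and likewise for $B'$. Hence $\Pr(E) \le \eta + 2d/n$. Combining the two estimates,
$$\gamma^2 - \gamma\max_x \gamma_x \le \eta + \frac{s^2+2d}{n} \le 2\eta \le \frac{\gamma^2}{2}.$$
We may therefore fix $x$ with $\gamma_x \ge \gamma/2 \ge 1/(4b)$. Let $\CC$ be the family of $s$-sets $B$ with $c(B) = x$.

Next we compare $\FF$ with the full star at $x$. Put
$$\FF_0 = \{A \in \FF : x \notin A\}, \qquad \MM = \Big\{D \in \tbinom{[n]-x}{d} : D+x \notin \FF\Big\}.$$
Our assumption on $|\FF|$ says that $|\FF_0| \ge |\MM|$. Suppose that $\FF_0 \neq \emptyset$, and let $\BB = \{B_A : A \in \FF_0\}$. Let $\MM^*$ consist of the sets in $\MM$ that contain a member of $\CC$. If $A \in \FF_0$ is regular, then $D_A \in \MM$, because $A$ is the only member containing $D_A$. Moreover $D_A \notin \MM^*$, because $x \notin A$. Applying Proposition \ref{nocenter} to the irregular members of $\FF_0$, we obtain
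\begin{equation}\label{upper}
|\FF_0| \le |\MM \setminus \MM^*| + \frac{d^3}{n}\binom{n-s}{d-s}|\BB|.
\end{equation}

It remains to bound $|\MM^*|$ from below. Let $B = B_A$ with $A \in \FF_0$, and put $X = [n] \setminus (A+x)$. For every $Y \in \binom{X}{d-s}$, the set $(B \cup Y)+x$ meets $A$ exactly in $B$, so $B \cup Y \in \MM$. The number of these $Y$ is
$$\binom{n-d-2}{d-s} \ge \Big(1-\frac{d(d+1)}{n}\Big)\binom{n-s}{d-s} \ge \frac12\binom{n-s}{d-s}.$$
No member of $\CC$ contains $x$, and the proportion of $s$-sets that meet $A$ is at most $(d+1)s/n \le 1/(8b)$. So at least a $1/(8b)$ proportion of the $s$-subsets of $X$ belong to $\CC$. As $d-s \ge s$, at least a $1/(8b)$ proportion of the sets $Y$ contain a member of $\CC$. Thus each $B \in \BB$ lies in at least $\frac{1}{16b}\binom{n-s}{d-s}$ sets of $\MM^*$. A $d$-set contains at most $b$ members of $\BB$, and so
$$|\MM^*| \ge \frac{1}{16b^2}\binom{n-s}{d-s}|\BB| > \frac{d^3}{n}\binom{n-s}{d-s}|\BB|.$$
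Together with (\ref{upper}) this gives $|\FF_0| < |\MM|$, a contradiction. Hence $\FF_0 = \emptyset$, and $\FF$ is the full star at $x$.
\end{proof}

\section{Proof of Theorem \ref{smallest}}

\noindent In this section $n = 2d+2$, so $A^c = [n] \setminus A$ is a $(d+1)$-set whenever $A$ is, and there are $\binom{2d+1}{d}$ complementary pairs. The counterexamples are obtained by modifying a family that has one set from each pair.

\begin{proposition}\label{counter}
If $2 \le s \le d-2$, then $W_{d,s}(2d+2) \ge \binom{2d+1}{d}+s$.
\end{proposition}

\begin{proof}
Put $u = d-s \ge 2$, and partition $[n]$ into sets $L$ and $M$ of sizes $2s+1$ and $2u+1$. We write a $(d+1)$-set $A$ as $(A \cap L, A \cap M)$ and call $|A \cap L|$ its \emph{level}. Exactly one set in each complementary pair has level at most $s$.

Fix $K \in \binom{L}{s}$, $X_0 \in \binom{M}{u+1}$ and distinct points $x_1,x_2 \in X_0$. Put $Y_0 = M \setminus X_0$, and for $i = 1,2$ put $Y_i = X_0-x_i$ and $X_i = M \setminus Y_i = Y_0+x_i$. Starting from all sets of level at most $s$, we form $\FF$ by
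\begin{itemize}
\item removing $(K,X_1)$, $(K,X_2)$, and $(S,X_0)$ for every $S \in \binom{L}{s}$ other than $K$;
\item adding, for each $S \in \binom{L}{s+1}$, the two sets $(S,Y_1)$ and $(S,Y_2)$ if $K \subset S$, and the set $(S,Y_0)$ if $K \not\subset S$.
\end{itemize}
We have removed $\binom{2s+1}{s}+1$ sets and added $\binom{2s+1}{s+1}+s+1$, so $|\FF| = \binom{2d+1}{d}+s$.

All members have level at most $s+1$. The following three facts about a member $G$ can be read off from the definition.
\begin{enumerate}
\item[(a)] If $|G \cap M| \le u$, then $G \cap M \in \{Y_0,Y_1,Y_2\}$.
\item[(b)] If $G \cap M \subset X_0$, then $K \subset G$.
\item[(c)] If $G \cap M \subset X_i$ with $i \in \{1,2\}$, then $K \not\subset G$.
\end{enumerate}
In (c) we use that neither $Y_1$ nor $Y_2$ is contained in $X_i$, since $|X_0 \cap X_i| = 1 < u$.

For each member $A = (S,X)$ we now name an $s$-set $B \subset A$, and check that no $G \in \FF$ has $G \cap A = B$. Note that such a $G$ would satisfy
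$$G \cap M \subset R, \qquad\text{where } R := (M \setminus X) \cup (B \cap M).$$

\medskip\noindent\emph{Case 1: $|S| < s$.} Take $B = S \cup Q$ with $Q \in \binom{X}{s-|S|}$, so that $|R| = u$. We have $|Q| \ge 1$ and $|X \setminus Q| = u+1 \ge 3$, so there are at least four choices of $Q$, and they give different sets $R$. Choose one with $R \notin \{Y_0,Y_1,Y_2\}$ and apply (a).

\medskip\noindent\emph{Case 2: $|S| = s$ and $X \notin \{X_0,X_1,X_2\}$.} Take $B = S$. Then $R = M \setminus X$ is a $u$-set other than $Y_0,Y_1,Y_2$, and (a) applies.

\medskip\noindent\emph{Case 3: $A = (K,X_0)$, or $X \in \{Y_1,Y_2\}$.} Here $K \subset A$, and we take $B = K$. Then $R$ is one of $Y_0,X_1,X_2$, so it is contained in $X_1$ or in $X_2$. By (c), $G$ cannot contain $B$.

\medskip\noindent\emph{Case 4: $X \in \{X_1,X_2,Y_0\}$ and $S \cap K \neq \emptyset$.} Pick $v \in S \cap K$. Take $B = S-v+x_i$ if $X = X_i$, and $B = S-v$ if $X = Y_0$. Then $R = X_0$, so (b) gives $v \in G$. This is impossible, as $v \in A \setminus B$.

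\medskip\noindent\emph{Case 5: $X \in \{X_1,X_2,Y_0\}$ and $S \cap K = \emptyset$.} Take any $s$-set $B \subset S$. Then $R \subset X_0$, so (b) gives $K \cup B \subset G$. Hence $G$ has level at least $2s > s+1$, which is impossible.

\medskip\noindent These cases cover all members of $\FF$.
\end{proof}

\noindent For $s=1$ no such modification is possible, as a rank argument shows.

\begin{proposition}\label{one}
If $d \ge 1$, then $W_{d,1}(2d+2) = \binom{2d+1}{d}$.
\end{proposition}

\begin{proof}
Let $\FF$ be a $1$-witness family, and let $\{w(A)\}$ be a witness for $A \in \FF$. Let $\PP$ consist of the $(d+1)$-sets $A$ with $A,A^c \in \FF$, and let $\ZZ$ consist of those with $A,A^c \notin \FF$. Then $|\FF| = \binom{2d+1}{d} + (|\PP|-|\ZZ|)/2$, so we need to show that $|\PP| \le |\ZZ|$. For $A \in \PP$, define
$$\mathcal{U}_A = \{A-w(A)+v : v \notin A\}, \qquad \mathcal{V}_A = \{A+w(A^c)-v : v \in A\}.$$
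The complement of a set in $\mathcal{U}_A$ meets $A$ exactly in $\{w(A)\}$, and so is not in $\FF$. A set in $\mathcal{V}_A$ meets $A^c$ exactly in $\{w(A^c)\}$, and so is not in $\FF$. It follows that, for all $A,G \in \PP$, the families $\mathcal{U}_A$ and $\mathcal{V}_G$ are disjoint from $\PP$, and $\mathcal{U}_A \cap \mathcal{V}_G \subset \ZZ$.

The family $\mathcal{U}_A \cap \mathcal{V}_G$ consists of the $(d+1)$-sets $H \notin \{A,G\}$ with
$$A-w(A) \subset H \subset G+w(G^c).$$
Either no $(d+1)$-set satisfies these inclusions, or exactly two do. If $A = G$, then two do and one of them is $A$, so $|\mathcal{U}_A \cap \mathcal{V}_A| = 1$. If $A \neq G$, then neither $A$ nor $G$ satisfies them, since $A \notin \mathcal{V}_G$ and $G \notin \mathcal{U}_A$. So $|\mathcal{U}_A \cap \mathcal{V}_G|$ is even.

Let $U$ and $V$ be the $\PP \times \ZZ$ matrices over $\mathbb{F}_2$ whose rows are the characteristic vectors of the families $\mathcal{U}_A \cap \ZZ$ and $\mathcal{V}_A \cap \ZZ$. We have shown that $UV^{T}$ is the identity matrix, and so $|\PP| \le |\ZZ|$.
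\end{proof}

\begin{proof}[Proof of Theorem \ref{smallest}]
Equation (\ref{conj}) holds for $s=0$ by Theorem \ref{ekr}, for $s=1$ by Proposition \ref{one}, and for $s=d$ by \cite{cxyz}. It fails for $2 \le s \le d-2$ by Proposition \ref{counter}. It fails for $s = d-1$ by Xu's theorem \cite{xu}, because $d-1 \ge d/2+1$ when $d \ge 4$.
\end{proof}

\section{Proof of Theorem \ref{dense}}

\noindent We first solve a version of the problem on a set $Z$ of bounded size. In this version witnesses may have any size, and they need only exclude sets that are not much larger than the given one. We use many independent copies of one gadget, in the manner of the tribes function of Ben-Or and Linial \cite{bl}.

\begin{proposition}\label{gadget}
For every $0 < \varepsilon < 1$ there is a constant $C$ such that the following holds for every integer $\Delta \ge 2$. There are a set $Z$ with $|Z| \le \Delta^C$ and families $\HH,\LL \subset 2^Z$ with
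$$|\HH| \ge (1-\varepsilon)2^{|Z|}, \qquad |\LL| \le \varepsilon 2^{|Z|},$$
such that each $Q \in \HH$ has a subset $R_Q$ with this property: if $Q' \subset Z$, $Q' \cap Q = R_Q$ and $|Q'| < |Q|+\Delta$, then $Q' \in \LL$.
\end{proposition}

\begin{proof}
Let $\lambda = \ln(1/\varepsilon)$, and choose $t$ so large that $g = \lceil \lambda 2^{t+1}/t \rceil$ satisfies $g2^{-t} \le \varepsilon$. For $i = 1,\dots,t$, define in turn
$$\Delta_i = \Delta+u_1+\dots+u_{i-1}, \qquad u_i = (4t\Delta_i)^2+1.$$
A \emph{gadget} is a sequence of disjoint sets $U_1,\dots,U_t$ with $|U_i| = u_i$, and $Z$ is the union of $g$ disjoint gadgets. Then $|Z|$ is a polynomial in $\Delta$ whose degree and coefficients depend only on $\varepsilon$, so $|Z| \le \Delta^C$ for a suitable $C$.

Let $\LL$ consist of the sets $Q \subset Z$ such that, in some gadget, $|Q \cap U_j| < u_j/2$ for all $j$. Each $u_j$ is odd, so $\LL$ has density at most $g2^{-t} \le \varepsilon$. Let $\HH$ consist of the sets $Q \subset Z$ such that, for some gadget and some $i \in [t]$,
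\begin{equation}\label{open}
|Q \cap U_j| > u_j/2 \ \text{ for } j \le i, \qquad |Q \cap U_j| < u_j/2-\Delta_j \ \text{ for } j > i.
\end{equation}
For uniformly random $Q$, each value of $|Q \cap U_j|$ has probability at most $u_j^{-1/2}$. So the second inequality in (\ref{open}) has probability at least $\frac12-\Delta_ju_j^{-1/2} \ge \frac12(1-\frac{1}{2t})$. For a given gadget and a given $i$, the event (\ref{open}) thus has probability at least $2^{-t-1}$, and these events are disjoint for different $i$. Since the gadgets are independent,
$$\Pr(Q \notin \HH) \le (1-t2^{-t-1})^g \le e^{-\lambda} = \varepsilon.$$

Given $Q \in \HH$, fix a gadget and an index $i$ satisfying (\ref{open}), and put $R_Q = Q \setminus (U_1 \cup \dots \cup U_i)$. Suppose that $Q' \cap Q = R_Q$ and $|Q'| < |Q|+\Delta$. For $j \le i$ we have $Q' \cap U_j \subset U_j \setminus Q$, so $|Q' \cap U_j| < u_j/2$. For $j > i$ we have
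$$|Q' \setminus Q| < |Q \setminus R_Q|+\Delta \le u_1+\dots+u_i+\Delta \le \Delta_j,$$
and again $|Q' \cap U_j| < u_j/2$. Hence $Q' \in \LL$.
\end{proof}

\noindent We pad the sets $R_Q$ to size $s$ with members of a sparse random covering family. The padding also enforces the size restriction in Proposition \ref{gadget}.

\begin{proof}[Proof of Theorem \ref{dense}]
Write $k = d+1$ and $\lambda = \ln(6/\varepsilon)$. Let $C$ be the constant of Proposition \ref{gadget} for $\varepsilon/6$, and choose $\Delta \ge 2$ with
\begin{equation}\label{delta}
(\Delta^C+1)^2\lambda(1-\delta/2)^{\Delta} \le \varepsilon/6.
\end{equation}
Take the corresponding $Z,\HH,\LL$, and regard $Z$ as a subset of $[n]$. Its size $z$ depends only on $\varepsilon$ and $\delta$. So if $c$ is small and $d$ is large, then for a uniformly random $A \in \binom{[n]}{k}$, the distribution of $A \cap Z$ is within total variation distance $\varepsilon/6$ of the uniform distribution on $2^Z$.

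Consider the pairs of integers $(a,\sigma)$ with $k-z \le a \le k$ and $s-z \le \sigma \le s$. For large $d$, they all satisfy $\delta a/2 \le \sigma < a$ and $\binom{a}{\sigma} \ge \lambda$. For each pair, let $\PP_{a,\sigma}$ be a random family containing each $\sigma$-subset of $[n] \setminus Z$ independently with probability $\lambda/\binom{a}{\sigma}$. Let $\FF$ consist of the $k$-sets $A$ that satisfy the following conditions, where $Q = A \cap Z$.
\begin{enumerate}
\item[(a)] $Q \in \HH \setminus \LL$.
\item[(b)] $A \setminus Z$ contains a set $P_A \in \PP_{a,\sigma}$, where $a = |A \setminus Z|$ and $\sigma = s-|R_Q|$.
\item[(c)] $A \setminus Z$ contains no member of any $\PP_{a,\sigma}$ with $a \ge |A \setminus Z|+\Delta$.
\end{enumerate}

Condition (a) fails for at most an $\varepsilon/2$ proportion of the $k$-sets. For a fixed $A$ satisfying (a), condition (b) fails with probability at most $e^{-\lambda} = \varepsilon/6$. If $a \ge |A \setminus Z|+\Delta$, then $A \setminus Z$ contains a member of $\PP_{a,\sigma}$ with probability at most
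$$\lambda\binom{a-\Delta}{\sigma}\Big/\binom{a}{\sigma} \le \lambda\Big(1-\frac{\sigma}{a}\Big)^{\Delta} \le \lambda(1-\delta/2)^{\Delta}.$$
By (\ref{delta}), condition (c) therefore fails with probability at most $\varepsilon/6$. So we can fix the families $\PP_{a,\sigma}$ in such a way that $|\FF| \ge (1-\varepsilon)\binom{n}{k}$.

Now let $A \in \FF$ and $Q = A \cap Z$. We claim that the $s$-set $B = R_Q \cup P_A$ is a witness for $A$. Suppose that $G \in \FF$ and $G \cap A = B$. Then $P_A \subset G \setminus Z$, so condition (c) for $G$ gives $|G \setminus Z| > |A \setminus Z|-\Delta$. Hence $Q' = G \cap Z$ satisfies $|Q'| < |Q|+\Delta$ and $Q' \cap Q = R_Q$. By Proposition \ref{gadget} we have $Q' \in \LL$, which contradicts condition (a) for $G$. Thus $\FF$ is an $s$-witness family.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} R. Ahlswede and L. H. Khachatrian, \emph{Counterexample to the Frankl--Pach conjecture for uniform, dense families}, Combinatorica \textbf{17} (1997), 299--301.

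\bibitem{bl} M. Ben-Or and N. Linial, \emph{Collective coin flipping}, in Randomness and Computation (S. Micali, ed.), Advances in Computing Research 5, 1989, 91--115.

\bibitem{cxyz} T.-W. Chao, Z. Xu, C. H. Yip and S. Zhang, \emph{Uniform set systems with small VC-dimension}, Int. Math. Res. Not. IMRN (2025), no. 17.

\bibitem{cxz} T.-W. Chao, Z. Xu and D. Zakharov, \emph{Uniform set systems with uniform witnesses}, arXiv:2602.17459 (2026).

\bibitem{cur} G. Currier, \emph{On the $d$-cluster generalization of Erd\H{o}s-Ko-Rado}, J. Combin. Theory Ser. A \textbf{182} (2021), 105464.

\bibitem{ekr} P. Erd\H{o}s, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{12} (1961), 313--320.

\bibitem{fp} P. Frankl and J. Pach, \emph{On disjointly representable sets}, Combinatorica \textbf{4} (1984), 39--45.

\bibitem{jlr} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

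\bibitem{tx} T. Tran and Z. Xu, \emph{Beating the Ahlswede--Khachatrian bound for the Erd\H{o}s--Frankl--Pach problem}, arXiv:2606.23469 (2026).

\bibitem{xu} Z. Xu, \emph{A disproof of the uniform witness conjecture}, arXiv:2606.24776 (2026).

\bibitem{zg} X. Zhao and G. Ge, \emph{Recursive lower bounds for uniform set systems of bounded VC-dimension}, arXiv:2606.22064 (2026).

\end{thebibliography}
\end{document}
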